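\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\rs{\dotplus}

\begin{document}

\title{SMALLEST RESTRICTED SUMSETS IN ABELIAN $p$-GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The restricted sumset of two subsets $A$ and $B$ of an abelian group
consists of the sums $a+b$ with $a\in A$, $b\in B$ and $a\neq b$. In a
group of prime order, its least possible size, for given $|A|$ and $|B|$,
is known from the solution of the Erd\H{o}s--Heilbronn problem. In 1998,
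Eliahou and Kervaire found the least size in a vector space over $\F_p$,
except for an infinite family of `special' pairs of cardinalities, for
which two consecutive values remained possible.

We decide between these two values for every special pair and every odd
prime $p$, and so complete the solution of the problem in vector spaces.
With the help of a recent inequality of Wang, we then find the least size
in every finite abelian $p$-group with $p\geq 5$. It depends on the group
only through its exponent.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}
\label{in}

Let $p$ be an odd prime, and let $G$ be a non-trivial finite abelian
$p$-group. For $A,B\subseteq G$, write
$A\rs B:=\{a+b : a\in A,\ b\in B,\ a\neq b\}$. Our subject is the function
$$
\mu_G(r,s):=\min\left\{|A\rs B| : A,B\subseteq G,\ |A|=r,\ |B|=s\right\}
\qquad (1\leq r,s\leq |G|).
$$
When $|G|=p$, it was found by J. A. Dias da Silva and Y. O. Hamidoune
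\cite{DH} and by N. Alon, M. B. Nathanson and I. Z. Ruzsa \cite{ANR}, in
their work on the Erd\H{o}s--Heilbronn conjecture. The problem for other
groups is surveyed in \cite[\S 3]{B}.

The answer for unrestricted sums is known. Let $\beta_p(r,s)$ be the least
$c$ such that $(x+y)^c\in(x^r,y^s)$ in $\F_p[x,y]$. Then (see \cite{EK1}
and \cite{EKP}) the least value of $|A+B|$ is
\begin{equation}\label{beta}
\beta_p(r,s)=\min_{k\geq0}
\left(\lceil r/p^k\rceil+\lceil s/p^k\rceil-1\right)p^k .
\end{equation}

Let us call $(r,s)$ {\em balanced, of level\/} $\ell$, if
$p\nmid\binom{r+s-2}{r-1}$ and
$$
r-1\equiv s-1\equiv mp^{\ell}\pmod{p^{\ell+1}}
\quad\text{for some $m$ with } 0<m<p .
$$
For elementary $G$, that is, for a vector space over $\F_p$, S. Eliahou
and M. Kervaire \cite{EK1} determined $\mu_G(r,s)$ for all but the pairs
which they called {\em special}. In our terms, these are the balanced
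pairs of positive level, and for them the answer could be either $r+s-3$
or $r+s-2$. They returned to the question in \cite{EK2}, for $r=s=1+p$,
and in \cite{EK3}, for $p=3$ and $r=s=1+3^{\ell}$. The latter paper
contains partial results for $r=s=1+mp^{\ell}$, and records that the
problem for general $p$ is open. The inverse theorems of G. K\'arolyi
\cite{K1,K2} describe the sets with $|A\rs B|=r+s-3$, but only when
$p>r+s-2$, which excludes all special pairs. Very recently, Y. Wang
\cite{W} has proved, in every abelian group, the conjecture of V. F. Lev
\cite{L} that $|A\rs B|\geq r+s-3$ whenever some element of $A+B$ has a
unique representation. That bound also leaves both values possible.

We show that the answer for a special pair is $r+s-2$, unless $p=3$ and
$\ell=1$. More generally, suppose either that $p\geq5$ and $q$ is the
exponent of $G$, or that $G$ is an elementary $3$-group and $q=9$. Our
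main result, Theorem \ref{main}, is that
$$
\mu_G(r,s)=\begin{cases}
\beta_p(r,s) & \text{if } p\mid\binom{r+s-2}{r-1},\\
r+s-3 & \text{if $(r,s)$ is balanced and } q\nmid r-1,\\
r+s-2 & \text{otherwise.}
\end{cases}
$$
The essential new point is the lower bound for balanced pairs with
$q\mid r-1$. Wang's theorem is needed only when $G$ is not elementary.

Sets which violated this bound would give rise, under each homomorphism
$G\to\F_p$, to extremal multisets in $\F_p$. We study such multisets in
\S\ref{ms}. Multiplication by a power of $x+y$ acts on inverse polynomials
in $x$ and $y$ through Toeplitz matrices of binomial coefficients, and so
many of the entries vanish modulo $p$ that the resulting equations can be
analysed degree by degree. The use of lower coefficients in the identity
provided by the polynomial method goes back to Eliahou and Kervaire and to
K\'arolyi; a polynomial method for multisets was developed by G. K\'os and
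L. R\'onyai \cite{KR}. In \S\ref{co}, we compare the information supplied
by different homomorphisms. The outcome is a point $e\in G$ with
$1_A(e)+1_B(e)\geq3$, which is absurd.

\section{\bf Extremal multisets in the prime field}
\label{ms}

\begin{ntn}\label{ms.1}
Polynomials have coefficients in $\F_p$, and $z:=x+y$. A triple $(r,s,c)$
of non-negative integers is {\em admissible\/} if
$(x-y)z^c\in(x^r,y^s)$. Its {\em defect\/} is then the least $d\geq0$ such
that $x^dz^c\in(x^r,y^s)$. Thus the defect is $0$ exactly when
$c\geq\beta_p(r,s)$.
\end{ntn}

\begin{lem}\label{ms.2}
Let $(r,s,c)$ be admissible, with defect $d>0$. Then
\begin{enumerate}
\item $d\leq2$, $r+s-c=d+1$ and $p\nmid\binom{r+s-2}{r-1}$;
\item if $d=2$, then
$\binom{c}{r-1}\equiv\binom{c}{s-1}\not\equiv0\pmod p$, and $(r,s)$ is
balanced.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We work modulo $(x^r,y^s)$, so that $xz^c=yz^c$. The derivation
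$xy(\partial_x-\partial_y)$ preserves this ideal and sends $(x-y)z^c$ to
$2xyz^c$. Hence $x^2z^c=0$ and $d\leq2$. The non-zero element $x^{d-1}z^c$
is annihilated by $x$ and $y$, and so is a scalar multiple of
$x^{r-1}y^{s-1}$. Therefore $d-1+c=r+s-2$, and
$z^{r+s-2}=2^{d-1}x^{d-1}z^c\neq0$.

(ii) The congruence expresses the fact that $xz^c=yz^c\neq0$. Since
$$
(r+s-2)\left(\binom{c}{s-1}-\binom{c}{r-1}\right)=(r-s)\binom{r+s-2}{r-1},
$$
the difference of $r-1$ and $s-1$ is divisible by a higher power of $p$
than their sum. As $p$ is odd, $(r,s)$ is balanced.
\end{proof}

\begin{ntn}\label{ms.3}
By a {\em system\/} we mean three polynomials
$$
f=\prod_{i\in\F_p}(T-i)^{r_i},\qquad g=\prod_{i\in\F_p}(T-i)^{s_i},\qquad
P=\prod_{i\in\F_p}(T-2i)^{c_i}
$$
such that $(x-y)P(z)\in I:=(f(x),g(y))$, and such that their degrees
$(r,s,N)$ form an admissible triple of defect $2$. We fix a system until
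the end of this section, and put $\rho:=r-1$ and $\sigma:=s-1$. By
\ref{ms.2}, we have $\rho,\sigma>0$, $\rho\equiv\sigma\pmod p$,
$N=\rho+\sigma-1$ and
$$
\kappa:=\binom N\rho=\binom N\sigma\neq0\quad\text{in }\F_p .
$$

The ring $\F_p[x,y]/I$ is the product of the rings
$\F_p[x,y]/((x-i)^{r_i},(y-j)^{s_j})$. When $i\neq j$, the element $x-y$
is a unit in this factor, and so $P(z)$ vanishes there. When $i=j$, the
element $P(z)$ is a unit multiple of $(z-2i)^{c_i}$. Hence each
$(r_i,s_i,c_i)$ is admissible, with defect $d_i$ say, and
$$
u:=\prod_{i\in\F_p}(x-i)^{d_i}
\quad\text{generates}\quad \{F\in\F_p[x] : F(x)P(z)\in I\}.
$$
Set $\delta_i:=r_i+s_i-c_i$. Then $\sum_i\delta_i=3$, and
$\delta_i=d_i+1\in\{2,3\}$ whenever $d_i>0$. We call the system {\em
concentrated at\/} $t$ if $d_i=0$ for all $i\neq t$. A translation of the
index $i$ turns a system into a system.

Define $h_k,h'_k,\pi_k\in\F_p$ by
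\begin{gather*}
\sum_{k\geq0}h_kT^k=\prod_i(1-iT)^{-r_i},\qquad
\sum_{k\geq0}h'_kT^k=\prod_i(1-iT)^{-s_i},\\
\sum_{k\geq0}\pi_kT^k=\prod_i(1-2iT)^{c_i}.
\end{gather*}
Let $n$ be the least positive integer with $(h_n,h'_n,\pi_n)\neq(0,0,0)$,
or $\infty$ if there is none. For $F\in\F_p[x,y]$, let $\Lambda(F)$ be the
coefficient of $x^{-1}y^{-1}$ in the product of $F$ and the inverse series
$$
\frac1{f(x)g(y)}=\sum_{k,l\geq0}h_kh'_l\,x^{-r-k}y^{-s-l}.
$$
Finally, set
$$
\lambda_w:=\kappa^{-1}\Lambda\left(x^{w+1}P(z)\right)\quad\text{and}\quad
\Gamma(i,j):=\kappa^{-1}\binom{\rho+\sigma+i+j}{\rho+i},
$$
with the convention that $\Gamma(i,j)=0$ if $\rho+i<0$ or $\sigma+j<0$.
\end{ntn}

\begin{lem}\label{ms.4}
The following hold for every system.
\begin{enumerate}
\item For all $w,i,j\geq0$ with $i+j\leq w+1$,
\begin{equation*}
\sum_{k+l+m=w}h_kh'_l\pi_m\,\Gamma(k-i,l-j)=2^{w+1-i-j}\lambda_w .
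\tag*{$E(w;i,j)$}
\end{equation*}
\item We have $\sum_id_i\geq2$. In particular, a system concentrated at
$t$ has $d_t=2$ and $\delta_t=3$.
\item The system is concentrated at $0$ if and only if $\lambda_w=0$ for
all $w\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly $\Lambda(I)=0$. Conversely, if $\Lambda$ vanishes on all multiples
of $F$, then $F\in I$. To see this, we may assume that $\deg_xF\leq\rho$
and $\deg_yF\leq\sigma$. If $x^ky^l$ were a monomial of greatest degree
occurring in $F$, then its coefficient would be
$\Lambda(x^{\rho-k}y^{\sigma-l}F)=0$.

(i) Put $e:=w+1-i-j$. Then $x^iy^jz^eP(z)\equiv2^ex^{w+1}P(z)$ modulo $I$.
Expand $z^eP(z)=\sum_m\pi_mz^{N+e-m}$ by the Binomial Theorem, and apply
$\kappa^{-1}\Lambda$.

(ii) We have $\Lambda(P(z))=0$, because $N<\rho+\sigma$, and
$\Lambda(xP(z))=\kappa$. So $(x-t)P(z)\notin I$ for every $t\in\F_p$, and
$\deg u\geq2$.

(iii) Each condition is equivalent to $x^2P(z)\in I$.
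\end{proof}

\begin{lem}\label{ms.5}
Let $q>1$ be a power of $p$ which divides $\rho$ and $\sigma$, and let
$-q\leq i,j<q$.
\begin{enumerate}
\item If $i,j\geq0$ and $i+j<q$, then $\Gamma(i,j)=2\binom{i+j}{i}$.
\item If $i\geq0>j$, then $\Gamma(i,j)=\Gamma(j,i)=\binom{i+j}{i}$, the
coefficient of $T^i$ in $(1+T)^{i+j}$. This is $0$ when $i+j\geq0$.
\item If $i,j<0$ and $i+j\geq-q$, then $\Gamma(i,j)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lucas's Theorem, if $a,b\geq0$ and $0\leq k,l<q$, then
$\binom{q(a+b)+k+l}{qa+k}$ is congruent modulo $p$ to
$\binom{a+b}{a}\binom{k+l}{k}$ when $k+l<q$, and to $0$ otherwise. With
$\rho=qa$ and $\sigma=qb$, this gives
$\binom{a+b-1}{a}=\binom{a+b-1}{b}=\kappa$, and so
$\binom{a+b}{a}=2\kappa$. Now apply the same rule to $\Gamma(i,j)$,
writing $\sigma+j=q(b-1)+(q+j)$ when $j<0$, and likewise for $i$. In (ii),
use also that $(1+T)^q\equiv1$ modulo $T^q$.
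\end{proof}

These values will be used without comment in the next three proofs. Notice
that, when $p\mid\rho$, a translation by $t:=\sum_iir_i$ reduces us to the
case where $h_1=0$.

\begin{lem}\label{ms.6}
Let $q\geq5$ be a power of $p$ which divides $\rho$ and $\sigma$, and
suppose that $h_1=0$. Then $n\geq2$ and $\lambda_1=0$, and the following
hold.
\begin{enumerate}
\item If $2\leq w<\min\{2n,q\}$, then $\lambda_w=0$, $h'_w=h_w$ and
$\pi_w=-2h_w$; moreover $h_w=0$ if $w$ is odd.
\item If $n<q$, then $n$ is even, $h_n\neq0$, and the left-hand side of
$E(2n;i,j)$ is
\begin{multline*}
\qquad h_{2n}\Gamma(2n-i,-j)+h'_{2n}\Gamma(-i,2n-j)+\pi_{2n}\Gamma(-i,-j)\\
+h_n^2\bigl(\Gamma(n-i,n-j)-2\Gamma(n-i,-j)-2\Gamma(-i,n-j)\bigr).
\end{multline*}
\item If $0\leq k<n$, $n+k<q$ and $2(n-k)\leq q$, then
$$
4^k\lambda_{2n}=\left(\binom{2k}{k}-2\binom{2k-n}{k}\right)h_n^2 .
$$
For $k=0,1,2$, this reads, respectively,
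$$
\lambda_{2n}=-h_n^2,\qquad 2\lambda_{2n}=(n-1)h_n^2,\qquad
16\lambda_{2n}=-(n-1)(n-6)h_n^2 .
$$
\end{enumerate}
\end{lem}

\begin{proof}
The equations $E(1;1,0)$, $E(1;0,1)$ and $E(1;1,1)$ are
$$
2h_1+\pi_1=2\lambda_1,\qquad 2h'_1+\pi_1=2\lambda_1,\qquad
h_1+h'_1=\lambda_1 .
$$
Hence $h'_1=\lambda_1=\pi_1=0$.

(i) For $0<w<2n$, the left-hand side of $E(w;i,j)$ is
$$
h_w\Gamma(w-i,-j)+h'_w\Gamma(-i,w-j)+\pi_w\Gamma(-i,-j).
$$
The choice $(i,j)=(1,1)$ gives $\lambda_w=0$. The choices $(1,0)$ and
$(0,1)$ then give $2h_w+\pi_w=2h'_w+\pi_w=0$. For odd $w$, the choice
$i=j=(w+1)/2$ gives $\pm2h_w=0$.

(ii) This follows from (i) with $w=n$, since each of $k,l,m$ is $0$, $n$
or $2n$ in a non-zero term of $E(2n;i,j)$.

(iii) Take $i=j=n-k$ in (ii); the first three terms vanish.
\end{proof}

\begin{prop}\label{ms.7}
Suppose that $p\geq5$, and let $q>1$ be a power of $p$ which divides
$\rho$ and $\sigma$. Put $t:=\sum_iir_i$. Then
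\begin{enumerate}
\item $p\mid\delta_i$ for all $i\neq t$, and the system is concentrated at
$t$;
\item $r_t\equiv s_t\equiv1\pmod{q/p}$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $t=0$, that is, that $h_1=0$.

(i) We use \ref{ms.5} and \ref{ms.6} with $p$ in place of $q$, and begin
by showing that $n\geq p-1$. If not, then $n$ is even, $2\leq n\leq p-3$
and $h_n\neq0$. There are three cases.

If $2n<p$, then \ref{ms.6}(iii) with $k=0,1$ gives $(n+1)h_n^2=0$, which
is false.

If $2n=p+1$, then $n\geq4$, and \ref{ms.6}(iii) with $k=1,2$ gives
$(n-1)(n+2)h_n^2=0$, which is again false.

If $2n\geq p+3$, take $i\in\{1,2,3,4\}$ and $j:=2n-p+3-i$. Then $j\geq1$,
$j\equiv i\pmod2$ and $i+j\leq n$. Hence
$$
\Gamma(-i,-j)=\Gamma(n-i,-j)=\Gamma(-i,n-j)=0 .
$$
Put $\theta(T):=(T-1)(T-2)$, so that $2\binom{p-3}{k}=(-1)^k\theta(-k)$ in
$\F_p$ for $0\leq k<p$. The other three values of $\Gamma$ in
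\ref{ms.6}(ii) come from binomial coefficients with upper index
$\rho+\sigma+p-3$. One is $\Gamma(n-i,n-j)=2\binom{p-3}{n-i}$. By Lucas's
Theorem, $\Gamma(2n-i,-j)$ and $\Gamma(-i,2n-j)$ are multiples of
$\binom{p-3}{p-j}$ and $\binom{p-3}{p-i}$, by factors which do not depend
on $i$. Also $\theta(j)=\theta(i-2n)$. So there are
$\alpha,\alpha'\in\F_p$ such that
$$
h_n^2\theta(i-n)+\alpha\theta(i-2n)+\alpha'\theta(i)
=(-1)^i2^{p-2}\lambda_{2n}\qquad(i=1,2,3,4).
$$
The left-hand side is a polynomial of degree at most $2$ in $i$. On taking
the third difference, we find that $\lambda_{2n}=0$; hence that polynomial
is zero. But $\theta(T-v)=\theta(T)-v\theta'(T)+v^2$, so the translates of
$\theta$ by the distinct elements $0,n,2n$ of $\F_p$ are linearly
independent. Thus $h_n=0$, a contradiction.

Therefore $n\geq p-1$. By Newton's identities, $\sum_ir_ii^w=0$ for
$1\leq w\leq p-2$. By Vandermonde's determinant, the only solutions
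$(r_i)_{i\neq0}$ of these equations over $\F_p$ are the constant ones.
Since $\prod_{i\neq0}(1-iT)=1-T^{p-1}$, the constant is $h_{p-1}$. In the
same way, $s_i=h'_{p-1}$ and $c_i=-\pi_{p-1}$ in $\F_p$ for $i\neq0$. Now
\ref{ms.6}(i), with $w=p-1$, shows that $p\mid\delta_i$ for $i\neq0$. For
such $i$ we have $\delta_i\notin\{2,3\}$, and so $d_i=0$.

(ii) We may assume that $q\geq p^2$. By (i) and \ref{ms.4}(iii),
$\lambda_w=0$ for all $w\geq1$. Hence $2n>q$, by \ref{ms.6}(iii) with
$k=0$. Suppose that some $r_i$ with $i\neq0$ is not divisible by $q/p$,
and let $p^e\leq q/p^2$ be the largest power of $p$ dividing all these
$r_i$. One of the sums $\sum_{i\neq0}(r_i/p^e)i^w$, $1\leq w\leq p-1$, is
non-zero. So $\prod_{i\neq0}(1-iT)^{-r_i/p^e}$ has a non-zero term of
degree between $1$ and $p-1$. On raising this series to the power $p^e$,
we obtain $n\leq(p-1)p^e<q/2$, a contradiction. Thus
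$r_0\equiv r\equiv1\pmod{q/p}$, and the same argument applies to $s_0$.
\end{proof}

When $p=3$ there is a second kind of system, which arises from Example
\ref{co.8}.

\begin{prop}\label{ms.8}
Suppose that $p=3$, that $9$ divides $\rho$ and $\sigma$, and that
$h_1=0$. Then either $h_2=0$ and $\delta_0=3$, or $h_2=1$ and
$\delta_1=\delta_2=3$.
\end{prop}

\begin{proof}
We use \ref{ms.5} and \ref{ms.6} with $q=9$. Since $u$ divides
$x^2(x-1)^{d_1}(x-2)^{d_2}$, the sequence $(\lambda_w)_{w\geq1}$ satisfies
a monic linear recurrence of order $d_1+d_2$. Since $u$ divides
$x^2(x^2-1)^2$, it also satisfies
$\lambda_{w+4}=2\lambda_{w+2}-\lambda_w$.

If $h_2=0$, then $n\geq3$ and $\lambda_1=\dots=\lambda_4=0$. Hence
$\lambda_w=0$ for all $w\geq1$, and $\delta_0=3$ by \ref{ms.4}.

Suppose that $h_2\neq0$. Then $n=2$,
$\lambda_1=\lambda_2=\lambda_3=0$ and $\lambda_4=-h_2^2=-1$. It follows
that $d_1+d_2\geq4$, so that $\delta_1=\delta_2=3$, and also that
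$\lambda_6=1$. The equation $E(4;0,0)$ is
$$
2(h_4+h'_4+\pi_4)+4h_2^2=32\lambda_4,
$$
whence $h_4+h'_4+\pi_4=0$. As $h_w=h'_w=\pi_w=0$ for $w=1,3$, the equation
$E(6;2,2)$ is
$$
2h_2(h_4+h'_4+\pi_4)-4h_2^3=8\lambda_6 .
$$
Therefore $h_2=1$.
\end{proof}

The last lemma of this section is needed only for groups which are not
elementary.

\begin{lem}\label{ms.9}
Suppose that $p\geq5$ and that the system is concentrated at $t$. Then
$p\mid\delta_i$ for all $i\neq t$.
\end{lem}

\begin{proof}
By \ref{ms.7}, we may assume that $p$ divides neither $\rho$ nor $\sigma$.
We also take $t=0$, so that $\lambda_w=0$ for $w\geq1$. Suppose that
$n\leq p-2$, and consider the Laurent polynomial
$$
F_0:=(h_nT^{-n}+h'_n)(1+T)^N+\pi_n(1+T)^{N-n}
$$
(in which $\pi_n=0$ if $n>N$). The equations $E(n;i,n+1-i)$ say that $F_0$
has no terms in degrees $\rho-n-1,\dots,\rho$. Hence
$$
F_1:=(1+T)F_0'-(N-n)F_0=n(h'_n-h_nT^{-n-1})(1+T)^N
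$$
has none in degrees $\rho-n-1,\dots,\rho-1$, and
$$
(1+T)F_1'-NF_1=n(n+1)h_nT^{-n-2}(1+T)^{N+1}
$$
has none in degree $\rho-n-1$. Since
$(\rho+1)\binom{N+1}{\rho+1}=2\sigma\kappa\neq0$, we obtain $h_n=0$. The
coefficient of $T^{\rho-1}$ in $F_1$ is now $nh'_n\kappa$, so $h'_n=0$.
The coefficient of $T^\rho$ in $(1+T)^{n+1}F_0$ is then $2\kappa\pi_n$, so
$\pi_n=0$. This contradicts the definition of $n$.

Thus $n\geq p-1$. As in the proof of \ref{ms.7}(i), the $\delta_i$ with
$i\neq0$ are all congruent modulo $p$. Their sum is $3-\delta_0=0$, and so
each is divisible by $p$.
\end{proof}

\section{\bf Restricted sumsets, coset by coset}
\label{co}

\begin{ntn}\label{co.1}
Let $A,B\subseteq G$ be non-empty, and set $C:=A\rs B$. For a coset $X$ of
a subgroup $H$ of $G$, put
$$
r_X:=|A\cap X|,\qquad s_X:=|B\cap X|,\qquad c_X:=|C\cap(X+X)|,
$$
and $\delta(X):=r_X+s_X-c_X$. Because doubling is a bijection from $X$ to
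$X+X$,
$$
\delta(X)=\sum_{v\in X}\delta(v),\qquad\text{where}\quad
\delta(v):=1_A(v)+1_B(v)-1_C(2v)\leq2 .
$$
We shall see in a moment that $(r_X,s_X,c_X)$ is admissible. We call $X$
{\em deficient\/} if the defect of this triple is positive, and {\em
tight\/} if it is $2$. By \ref{ms.2}, a deficient coset has
$\delta(X)\geq2$, and a tight one has $\delta(X)=3$.
\end{ntn}

\begin{lem}\label{co.2}
Let $X=x_0+H$ be a coset.
\begin{enumerate}
\item The triple $(r_X,s_X,c_X)$ is admissible.
\item Suppose that $X$ is tight, let $\varphi:H\to\F_p$ be a non-zero
homomorphism, and put $X_i:=x_0+\varphi^{-1}(i)$. Then the numbers
$r_{X_i},s_{X_i},c_{X_i}$ are the multiplicities $r_i,s_i,c_i$ of a
system.
\item If $X$ is deficient, then it contains a deficient coset of every
subgroup of $H$. In particular, there is $a\in A\cap B\cap X$ with
$2a\notin C$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (i) by induction on $|H|$, together with the assertion that
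$$
z^{|C\cap(X+Y)|}\in(x^{r_X},y^{s_Y})
\quad\text{for every coset } Y=y_0+H\neq X .
$$
Both are clear for $H=0$. Otherwise, choose a non-zero homomorphism
$\varphi:H\to\F_p$. We allow $Y=X$, and then take $y_0=x_0$. Put
\begin{gather*}
f:=\prod_{a\in A\cap X}(T-\varphi(a-x_0)),\qquad
g:=\prod_{b\in B\cap Y}(T-\varphi(b-y_0)),\\
P:=\prod_{c\in C\cap(X+Y)}(T-\varphi(c-x_0-y_0)).
\end{gather*}
Decompose $\F_p[x,y]/(f(x),g(y))$ as in \ref{ms.3}, and apply in each
factor the inductive hypothesis for cosets of $\Ker\varphi$. We find that
$(f(x),g(y))$ contains $P(z)$ if $Y\neq X$, and contains $(x-y)P(z)$ if
$Y=X$. Division by $f(x)$ and $g(y)$ shows that the form of highest degree
of any member of this ideal lies in $(x^{r_X},y^{s_Y})$. This completes
the induction, and proves (ii) as well.

If no coset of $\Ker\varphi$ in $X$ is deficient, then the same argument,
with $Y=X$, gives $P(z)\in(f(x),g(y))$, so that $X$ is not deficient. Part
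(iii) follows by descent along a chain of subgroups, each of index $p$ in
the one before.
\end{proof}

The next proposition disposes of the special pairs of Eliahou and
Kervaire.

\begin{prop}\label{co.3}
Suppose that $G$ is elementary. Put $q:=p$ if $p\geq5$, and $q:=9$ if
$p=3$. If $|A|\equiv|B|\equiv1\pmod q$, then $G$ is not tight.
\end{prop}

\begin{proof}
Suppose that $G$ is tight. Since $|A|\equiv1\pmod p$, we can translate $A$
and $B$ by a common element so that $\sum_{a\in A}a=0$. By \ref{co.2}(ii),
with $x_0=0$, each non-zero $\varphi\in\Hom(G,\F_p)$ gives a system, and
this system has $h_1=0$. We claim that there is $e\in G$ such that
\begin{equation}\label{avg}
\sum_{v\,:\,\varphi(v)=\varphi(e)}\delta(v)=3
\quad\text{for all }\varphi\in\Hom(G,\F_p).
\end{equation}
For $\varphi=0$ this just says that $\delta(G)=3$. When $p\geq5$, we can
take $e=0$, by \ref{ms.7}(i) and \ref{ms.4}(ii).

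When $p=3$, the coefficient $h_2=\frac12\sum_{a\in A}\varphi(a)^2$ is a
quadratic form in $\varphi$, and by \ref{ms.8} it never takes the value
$2$. After diagonalization, therefore, it has at most one non-zero
coefficient, and that coefficient is $1$. Hence $h_2=\varphi(e)^2$ for
some $e\in G$, possibly zero. Each alternative in \ref{ms.8} now gives
(\ref{avg}).

An element $v\neq e$ satisfies $\varphi(v)=\varphi(e)$ for a proportion
$1/p$ of all $\varphi$. The average of (\ref{avg}) is thus
$\delta(e)+(3-\delta(e))/p=3$. So $\delta(e)=3$, contrary to \ref{co.1}.
\end{proof}

To treat groups of larger exponent, we require the following result.

\begin{thm}\label{co.4} {\rm (Wang \cite[Theorem 1.1]{W}.)}
For finite non-empty subsets $U$ and $V$ of an abelian group,
$$
|U\rs V|\geq|U|+|V|-2-\min_{w\in U+V}|U\cap(w-V)| .
$$
\end{thm}

\begin{lem}\label{co.5}
Suppose that $p\geq5$. Let $K\subset E$ be subgroups of $G$ with
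$E/K\cong\F_p^2$, and let $X$ be a tight coset of $E$. Assume that, for
each of the $p+1$ subgroups $H$ strictly between $K$ and $E$, exactly one
coset of $H$ in $X$ is deficient. Then exactly one coset of $K$ in $X$ is
deficient.
\end{lem}

\begin{proof}
Regard the cosets of $K$ in $X$ as the points of an affine plane, whose
lines are the cosets of the subgroups $H$. There are $p+1$ deficient
lines, one in each direction. By \ref{co.2}(ii) and \ref{ms.9}, every
other line $L$ has $p\mid\delta(L)$.

By \ref{co.2}(iii), there is a deficient point, and any deficient point
$Y$ contains an element $a\in A\cap B$ with $2a\notin C$. As $|G|$ is odd,
$a+a$ is the only representation of $2a$ in $A+B$. For a line $L$ through
$Y$, Theorem \ref{co.4}, applied to $A\cap L$ and $B\cap L$, gives
$\delta(L)\leq3$. Thus $\delta(L)\leq0$ if $L$ is not deficient. On the
other hand,
$$
\sum_{L\supset Y}\delta(L)=\delta(X)+p\,\delta(Y)\geq2p+3 .
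$$
So at least $(2p+3)/3$ deficient lines pass through $Y$. Two distinct
points lie on only one common line, so two deficient points would require
at least $2(2p+3)/3-1>p+1$ deficient lines.
\end{proof}

\begin{prop}\label{co.6}
Suppose that $p\geq5$, and let $q$ be the exponent of $G$. If
$|A|\equiv|B|\equiv1\pmod q$, then $G$ is not tight.
\end{prop}

\begin{proof}
Suppose that $G$ is tight. By induction on $[G:K]$, we construct for every
subgroup $K$ a tight coset $X_K$ of $K$ with these properties:
\begin{itemize}
\item[(a)] whenever $H\supset K$ and $[H:K]=p$, the coset $X_K$ lies in
$X_H$ and is the only deficient coset of $K$ there;
\item[(b)] if $G/K$ is cyclic, then $r_{X_K}\equiv s_{X_K}\equiv1$ modulo
$q/[G:K]$.
\end{itemize}
Start with $X_G:=G$, and let $K\neq G$.

If $G/K$ is cyclic, there is just one subgroup $H$ as in (a). The group
$G/H$ is cyclic, and $q/[G:H]\geq p$. By (b) for $H$, Proposition
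\ref{ms.7} applies to the system given by $X_H$ and $H\to H/K\cong\F_p$,
with $q/[G:H]$ in place of $q$. It provides a coset $X_K$ satisfying (a)
and (b).

If $G/K$ is not cyclic, there are at least two subgroups as in (a). Let
$H_1$ and $H_2$ be any two of them, and put $E:=H_1+H_2$, so that
$E/K\cong\F_p^2$. By (a) for the subgroups strictly between $K$ and $E$,
Lemma \ref{co.5} applies to $X_E$; let $Y$ be the unique deficient coset
of $K$ in $X_E$. Both $X_{H_1}$ and $X_{H_2}$ lie in $X_E$, and each
contains a deficient coset of $K$, by \ref{co.2}(iii). So $Y$ is the only
deficient coset of $K$ in each of them. As $H_1$ and $H_2$ were arbitrary,
$X_K:=Y$ satisfies (a).

In both cases $X_K$ is tight, by (a), \ref{co.2}(ii) and \ref{ms.4}(ii).
For $K=0$, we obtain an element $e\in G$ with $\delta(e)=3$, contrary to
\ref{co.1}.
\end{proof}

The matching upper bounds come from a familiar construction (compare
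\cite{EK1} and \cite{EKP}).

\begin{lem}\label{co.7}
Let $U$ and $V$ be non-empty subsets of a subgroup $H$ of $G$, and let
$0\leq a,b<[G:H]$. Then there are $A,B\subseteq G$ with
$$
|A|=a|H|+|U|,\qquad |B|=b|H|+|V|,\qquad |A\rs B|\leq(a+b)|H|+|U\rs V| .
$$
If $a=b$ and $U=V$, then one can take $A=B$.
\end{lem}

\begin{proof}
Write $G/H=\Z/n_1\Z\oplus\dots\oplus\Z/n_t\Z$, and give the element
$(v_1,\dots,v_t)$, where $0\leq v_i<n_i$, the number
$v_1+n_1v_2+n_1n_2v_3+\cdots$. This lists the cosets as $X_0,X_1,\dots$ in
such a way that $X_i+X_j=X_k$ implies $k\leq i+j$. Choose $x_i\in X_i$,
and set
$$
A:=U\cup\bigcup_{i<a}(X_i-x_a),\qquad B:=V\cup\bigcup_{j<b}(X_j-x_b).
$$
Every sum which does not come from $U\times V$ lies in $X_k-x_a-x_b$ for
some $k<a+b$.
\end{proof}

\begin{ex}\label{co.8}
Let $e\geq1$ and $m:=3^{e-1}$. In $\Z/3\Z\oplus\Z/3^e\Z$, consider
$$
U:=\bigl(\{0\}\times\{1,\dots,m-1\}\bigr)\cup
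\bigl(\{1,2\}\times\{0,\dots,m\}\bigr).
$$
Then $|U|=3^e+1$, and
$$
U\rs U\subseteq\bigl(\{0\}\times\{0,\dots,2m\}\bigr)\cup
\bigl(\{1,2\}\times\{1,\dots,2m-1\}\bigr).
$$
Hence $|U\rs U|\leq6m-1=2|U|-3$. For $e=1$, this is the well-known example
of a parallelogram in $\F_3^2$.
\end{ex}

It remains to put the bounds together.

\begin{thm}\label{main}
Let $G$ be a non-trivial finite abelian $p$-group. Suppose either that
$p\geq5$ and $q$ is the exponent of $G$, or that $G$ is an elementary
$3$-group and $q=9$. Let $1\leq r,s\leq|G|$. Then
\begin{enumerate}
\item $\mu_G(r,s)=\beta_p(r,s)$ if $p\mid\binom{r+s-2}{r-1}$;
\item $\mu_G(r,s)=r+s-3$ if $(r,s)$ is balanced and $q\nmid r-1$;
\item $\mu_G(r,s)=r+s-2$ in all other cases; and
\item when $r=s$, the minimum is attained with $A=B$.
\end{enumerate}
In particular, if $G$ is a vector space over $\F_p$ and $(r,s)$ is a
special pair of level $\ell$, then $\mu_G(r,s)$ is $r+s-3$ when
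$p^{\ell}=3$, and is $r+s-2$ otherwise.
\end{thm}

\begin{note}
Example \ref{co.8} shows that, for a non-cyclic $3$-group, $q$ cannot be
taken to be the exponent. We have not determined $\mu_G$ for non-cyclic
$3$-groups of exponent greater than $3$.
\end{note}

\begin{proof}
We begin with the lower bounds. Let $|A|=r$ and $|B|=s$. By \ref{co.2}(i),
the triple $(r,s,|C|)$ is admissible. In case (i) its defect is $0$, by
\ref{ms.2}(i), and so $|C|\geq\beta_p(r,s)$. In the other cases
$\beta_p(r,s)=r+s-1$. Then \ref{ms.2} shows that $|C|\geq r+s-3$, and that
equality forces $G$ to be tight and $(r,s)$ to be balanced. A balanced
pair with $q\mid r-1$ also has $q\mid s-1$. Hence equality is impossible
in case (iii), by \ref{co.3} if $G$ is elementary and by \ref{co.6} if it
is not.

For the upper bounds we use \ref{co.7}. In case (i), the minimum in
(\ref{beta}) is attained with $p^k\leq|G|$. Take $H$ of order $p^k$, with
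$a=\lceil r/p^k\rceil-1$, $b=\lceil s/p^k\rceil-1$, and $U,V$ of the
appropriate sizes. In case (iii), take $H=U=V=\{0\}$.

In case (ii), let $r-1\equiv s-1\equiv mp^{\ell}\pmod{p^{\ell+1}}$ with
$0<m<p$; then $p^{\ell+1}\leq q$. Unless $p=3$ and $\ell=1$, there is a
cyclic subgroup $H$ of order $p^{\ell+1}$, and we take for $U=V$ an
arithmetic progression of length $mp^{\ell}+1$ in $H$. If $p=3$ and
$\ell=1$, then $m=1$, because $3\nmid\binom{r+s-2}{r-1}$. Thus
$r\equiv s\equiv4\pmod9$, and we take $H\cong\F_3^2$ and for $U=V$ the
parallelogram of \ref{co.8}. In either event $|U\rs U|\leq2|U|-3$, and
\ref{co.7} gives $\mu_G(r,s)\leq r+s-3$.

When $r=s$, all these choices can be made with $a=b$ and $U=V$, and this
proves (iv).
\end{proof}

\end{document}
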